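\documentclass[reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Exa}[Theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A short proof of the equivalence between skew brace actions and braided actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K. De Commer proved that the actions of a skew brace correspond bijectively to the braided actions of the associated group with braiding, and therefore give set-theoretic solutions of the reflection equation. We give a short, direct proof of this theorem. After one change of coordinates, the two main axioms of a braided action become the two axioms of a skew brace action.
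\end{abstract}

\maketitle

\section*{Introduction}

Many set-theoretic solutions of the \emph{quantum Yang-Baxter equation} come from the \emph{braiding operators} on groups of J.-H. Lu, M. Yan and Y.-C. Zhu \cite{LYZ00}. Such an operator carries the same information as a \emph{skew brace}, a structure with two group laws which L. Guarnieri and L. Vendramin \cite{GV17} introduced as a generalization of the braces of W. Rump \cite{Rump07}.

The \emph{reflection equation} \cite{Che84} is the counterpart of the Yang-Baxter equation for systems with a boundary. To construct set-theoretic solutions of it, K. De Commer \cite{DC19} defined \emph{actions} of skew braces and \emph{braided actions} of groups with a braiding operator. His main result \cite[Theorem 7.5]{DC19} is that these two notions agree. The proof, in Sections 6 and 7 of \cite{DC19}, first encodes a braided action of $A$ on $X$ by an action on $A\times X$ which braid-commutes with two others. It then passes to a twisted product of $A$ with itself, decomposes this group as a semidirect product, and arrives at the skew brace action through a family of auxiliary actions and a family of cocycles. R. Ashikaga and Y. Shibukawa \cite{AS22} extended the method of braid-commuting actions and twisted products to dynamical reflection maps; see also \cite{Shu26} for constructions of solutions in tensor categories. Braided actions on a one-point set are the \emph{group reflections} studied by D. Ferri \cite{Fer25}.

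In this article we prove De Commer's theorem, for all skew braces and all sets $X$, without these intermediate structures. We choose coordinates on $A\times A\times X$ in which a braided action satisfies
\[
(\id_A\times k)(r\times \id_X):\ (u,v,y)\mapsto (v,\pi_y(u),y).
\]
One axiom of a braided action amounts to this formula, and the other is read off from its square. The argument is self-contained, and uses neither the braid relation nor any result of \cite{DC19}.

The coordinates come from the well-known \emph{guitar map}, which goes back to \cite{ESS99,Sol00,LYZ00}, is studied under this name in \cite{LV17}, and is worked out for skew braces in \cite[Section 3]{GV17}. We add to it the coordinate $a\circ b\circ x$, which is preserved by all maps involved. Guitar maps and derived solutions have been used for reflections without an auxiliary set $X$ in \cite{LV22,AMS25,Fer25}. In that setting the expression computed in Lemma \ref{LemKey} occurs in \cite[Lemma 1.7]{SVW20}, and it is analysed by means of the derived shelf in \cite[Section 2]{AMS25}. Our contribution is the observation that these coordinates yield the whole of De Commer's correspondence, in both directions at once.

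The article is organized as follows. The \emph{first section} and the \emph{second section} contain the definitions of skew brace actions and of braided actions. In the \emph{third section} we change coordinates. In the \emph{fourth section} we prove the theorem and deduce the reflection equation.

\section{Skew braces and their actions}

\begin{Def}[\cite{GV17}]
A \emph{skew brace} $(A,\circ,\cdot)$ is a set $A$ with two group laws such that
\[
a\circ (b\cdot c) = (a\circ b)\cdot a^{-1}\cdot (a\circ c),\qquad a,b,c\in A.
\]
The inverse of $a$ is written $a^{-1}$ in $(A,\cdot)$ and $\bar a$ in $(A,\circ)$.
\end{Def}

Taking for $a$ the unit $e$ of $(A,\circ)$ shows that $e$ is the unit of $(A,\cdot)$ as well. Define maps $\lambda_a,\rho_a:A\to A$ by
\begin{equation}\label{EqLR}
a\circ b = a\cdot \lambda_a(b) = \rho_a(b)\cdot a.
\end{equation}
Each of them is a composite of two translations, and hence bijective.

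\begin{Def}[{\cite[Definition 1.3]{DC19}}]
An \emph{action} $(X,\circ,\pi)$ of $(A,\circ,\cdot)$ is a left $(A,\circ)$-set $(X,\circ)$ with a family of maps $\pi_x:A\to A$, $x\in X$, such that for all $a,b\in A$ and $x\in X$
\begin{align}
\pi_x(a\cdot b) &= \pi_x(a)\cdot \pi_x(b),\label{EqHom}\\
\pi_{a\circ x} &= \lambda_a\pi_x\rho_a^{-1}.\label{EqEquiv}
\end{align}
\end{Def}

In the language of \cite{DC19}, these conditions say that $\pi:X\to\End(A,\cdot)$ is equivariant for the action $a\diamond\chi=\lambda_a\chi\rho_a^{-1}$.

\section{Braided actions and the reflection equation}

From now on we fix a skew brace $(A,\circ,\cdot)$ and a left $(A,\circ)$-set $X$, and write $m_A(a,b)=a\circ b$ and $m_X(a,x)=a\circ x$. The \emph{braiding operator} associated to $A$ \cite{LYZ00,GV17} is the map
\begin{equation}\label{EqDefr}
r:A\times A\to A\times A,\qquad r(a,b)=\bigl(\lambda_a(b),\ \overline{\lambda_a(b)}\circ a\circ b\bigr).
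\end{equation}
Note that $m_Ar=m_A$. Given a map $k:A\times X\to A\times X$, we use the following notation for maps defined on $A\times A\times X$:
\[
m_{12}=m_A\times\id_X,\qquad m_{23}=\id_A\times m_X,\qquad r_{12}=r\times\id_X,\qquad k_{23}=\id_A\times k.
\]

\begin{Def}[{\cite[Definition 5.1]{DC19}}]
The triple $(X,\circ,k)$ is a \emph{braided action} of $(A,\circ,r)$ if
\begin{align}
k\,m_{12} &= m_{12}\,k_{23}\,r_{12}\,k_{23},\label{EqB1}\\
k\,m_{23} &= m_{23}\,r_{12}\,k_{23}\,r_{12},\label{EqB2}\\
k(e,x) &= (e,x)\quad\text{for all }x\in X,\label{EqB3}\\
m_X\,k &= m_X.\label{EqB4}
\end{align}
\end{Def}

\begin{Def}
The \emph{reflection equation} for $k$ with respect to $r$ is the identity
\begin{equation}\label{EqRE}
r_{12}\,k_{23}\,r_{12}\,k_{23}=k_{23}\,r_{12}\,k_{23}\,r_{12}.
\end{equation}
\end{Def}

\section{A change of coordinates}

We relabel the points of $A\times X$ and $A\times A\times X$ by writing
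\begin{equation}\label{EqCoord}
(a,x)=[a]_{a\circ x},\qquad (a,b,x)=[a,\lambda_a(b)]_{a\circ b\circ x}.
\end{equation}
Since $\lambda_a$ is bijective and $(A,\circ)$ acts by bijections on $X$, every label $[u]_y$ or $[u,v]_y$, with $u,v\in A$ and $y\in X$, belongs to exactly one point.

\begin{Lem}\label{LemCoord}
For all $u,v\in A$ and $y\in X$,
\[
m_{12}[u,v]_y=[u\cdot v]_y,\qquad m_{23}[u,v]_y=[u]_y,\qquad r_{12}[u,v]_y=[v,\,v^{-1}\cdot u\cdot v]_y.
\]
In particular, $r_{12}$ is bijective and $m_{23}r_{12}[u,v]_y=[v]_y$.
\end{Lem}

\begin{proof}
Let $[u,v]_y=(a,b,x)$. Then $u=a$, $u\cdot v=a\circ b$ and $y=a\circ b\circ x$, which gives the first two formulas. By \eqref{EqDefr},
\begin{equation}\label{EqAfterr}
r_{12}[u,v]_y=(v,c,x),\qquad\text{where}\quad v\circ c=u\cdot v\quad\text{and}\quad v\circ c\circ x=y.
\end{equation}
Hence $\lambda_v(c)=v^{-1}\cdot u\cdot v$ by \eqref{EqLR}, which gives the third.
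\end{proof}

As $m_X[u]_y=y$, a map $k$ satisfies \eqref{EqB4} if and only if it has the form
\begin{equation}\label{EqkCoord}
k[u]_y=[\pi_y(u)]_y
\end{equation}
for some family of maps $\pi_y:A\to A$. This family is uniquely determined by $k$, and is so far subject to no condition.

\begin{Lem}\label{LemKey}
If $k$ is given by \eqref{EqkCoord}, then $T=k_{23}r_{12}$ satisfies
\[
T[u,v]_y=\bigl[v,\ \lambda_v\pi_{\bar v\circ y}\rho_v^{-1}(u)\bigr]_y.
\]
\end{Lem}

\begin{proof}
In \eqref{EqAfterr} we have $\rho_v(c)=u$ by \eqref{EqLR}, and $c\circ x=\bar v\circ y$. Thus $(c,x)=[\rho_v^{-1}(u)]_{\bar v\circ y}$, and $k(c,x)=(c',x')$ with
\[
c'=\pi_{\bar v\circ y}\rho_v^{-1}(u),\qquad c'\circ x'=\bar v\circ y.
\]
Therefore $T[u,v]_y=(v,c',x')=[v,\lambda_v(c')]_y$.
\end{proof}

\section{Equivalence of the two notions of action}

\begin{Theorem}[{\cite[Theorem 7.5]{DC19}}]\label{TheoMain}
Let $(A,\circ,\cdot)$ be a skew brace, $r$ its braiding operator, and $(X,\circ)$ a left $(A,\circ)$-set. The formula
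\begin{equation}\label{EqMain}
k(a,x)=\bigl(\pi_{a\circ x}(a),\ \overline{\pi_{a\circ x}(a)}\circ a\circ x\bigr)
\end{equation}
defines a bijection from the actions $(X,\circ,\pi)$ of $(A,\circ,\cdot)$ onto the braided actions $(X,\circ,k)$ of $(A,\circ,r)$.
\end{Theorem}

\begin{proof}
Formula \eqref{EqMain} is \eqref{EqkCoord} in the original coordinates. It is therefore a bijection from all families of maps $\pi_y:A\to A$ onto all maps $k$ satisfying \eqref{EqB4}. We must show that \eqref{EqB1}--\eqref{EqB3} hold for $k$ if and only if \eqref{EqHom} and \eqref{EqEquiv} hold for $\pi$.

By Lemmas \ref{LemCoord} and \ref{LemKey}, the two sides $km_{23}$ and $m_{23}r_{12}T$ of \eqref{EqB2} send $[u,v]_y$ to
\[
[\pi_y(u)]_y\qquad\text{and}\qquad \bigl[\lambda_v\pi_{\bar v\circ y}\rho_v^{-1}(u)\bigr]_y.
\]
Putting $y=v\circ x$, we see that \eqref{EqB2} is equivalent to \eqref{EqEquiv}.

Assume that these two equivalent conditions hold. Then Lemma \ref{LemKey} gives
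\begin{equation}\label{EqT}
T[u,v]_y=[v,\pi_y(u)]_y,\qquad\text{so}\qquad T^2[u,v]_y=[\pi_y(u),\pi_y(v)]_y.
\end{equation}
Compose \eqref{EqB1} on the right with the bijection $r_{12}$. Since $m_{12}r_{12}=m_{12}$, we obtain the equivalent identity $km_{12}=m_{12}T^2$, whose two sides send $[u,v]_y$ to
\[
[\pi_y(u\cdot v)]_y\qquad\text{and}\qquad[\pi_y(u)\cdot\pi_y(v)]_y.
\]
So \eqref{EqB1} is equivalent to \eqref{EqHom}. Finally, \eqref{EqB3} says that $\pi_x(e)=e$ for all $x$, which follows from \eqref{EqHom}.
\end{proof}

The same formulas give the application to the reflection equation, which is proved diagrammatically in \cite[Lemma 5.4]{DC19}.

\begin{Cor}
For every action $(X,\circ,\pi)$ of a skew brace, the map \eqref{EqMain} satisfies the reflection equation.
\end{Cor}

\begin{proof}
Composing on the right with the bijection $r_{12}$ turns \eqref{EqRE} into $r_{12}T^2=T^2r_{12}$. By Lemma \ref{LemCoord} and \eqref{EqT}, this says that
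\[
\pi_y(v)^{-1}\cdot\pi_y(u)\cdot\pi_y(v)=\pi_y(v^{-1}\cdot u\cdot v),
\]
which holds by \eqref{EqHom}.
\end{proof}

\begin{Rem}
The proof of Theorem \ref{TheoMain} shows that the unit axiom \eqref{EqB3} follows from the other three axioms. It also uses the distributivity law of $A$ only to identify the two units. The bijection thus holds for any two group laws on a set with a common unit, when actions and braided actions are defined by the same equations.
\end{Rem}

\begin{Exa}
Let $X=A$ with the action by left translation, and let $k=r^2$, which satisfies \eqref{EqB4}. For $a,b\in A$, put $v=\lambda_a(b)$ and $y=a\circ b=a\cdot v$. By Lemma \ref{LemCoord}, applied twice with a one-point set in place of $X$, the first component of $r^2(a,b)$ is $v^{-1}\cdot a\cdot v=y^{-1}\cdot a\cdot y$. Hence $\pi_y(a)=y^{-1}\cdot a\cdot y$, and we recover the standard action of \cite[Example 7.6]{DC19}.
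\end{Exa}

\end{document}
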